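\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\Hank}{H}
\DeclareMathOperator{\Ten}{T}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\cpx}{\mathbb{C}}

\begin{document}

\title{Hankel Tensor Ranks and Polynomial Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hankel tensor is a linear functional applied to a product of univariate
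polynomials. Nie and Ye proved that the cp rank, the symmetric rank, the
Vandermonde rank and the three corresponding border ranks of a generic Hankel
tensor are equal when the order is even or is three. This article gives a short
elementary proof that treats all orders $m\ge 2$ at once. We contract the tensor
with one polynomial and split that polynomial into two factors. After a change
of bases, the contraction becomes a submatrix of a Hankel matrix, and the lower
bound follows by counting the deleted rows and columns. No Koszul flattening is
needed. The known formula for the border rank of an arbitrary Hankel tensor is
also recovered.
\end{abstract}

\keywords{Hankel tensor, border rank, Vandermonde decomposition,
substitution method}
\subjclass[2020]{15A69, 15B05}

\maketitle

\section{Introduction}

\subsection{Ranks of tensors}

Fix integers $m,n\ge 2$, and let $\Ten^m(\cpx^n)$ be the space of complex arrays
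$\mA=(\mA_{i_1\ldots i_m})$ whose indices run from $0$ to $n-1$. The
\emph{cp rank} $\rank(\mA)$ is the least $r$ for which one can write
\begin{equation}\label{eq:cp}
\mA=\sum_{i=1}^r x_{i,1}\otimes\cdots\otimes x_{i,m},\qquad x_{i,j}\in\cpx^n .
\end{equation}
If $\mA$ is symmetric, allowing only summands $x^{\otimes m}$ gives the
\emph{symmetric rank} $\rank_S(\mA)$. The \emph{border rank} $\brank(\mA)$ is
the least $r$ such that $\mA$ is a limit of tensors of cp rank at most $r$. The
\emph{symmetric border rank} $\brank_S(\mA)$ is obtained from $\rank_S$ in the
same manner. Background on these notions can be found in \cite{Lan}.

\subsection{Hankel tensors}\label{ssc:hankel}

Throughout the article,
\[
d:=m(n-1),\qquad s:=\lfloor d/2\rfloor .
\]
A tensor $\mH\in\Ten^m(\cpx^n)$ is \emph{Hankel} if
$\mH_{i_1\ldots i_m}=h_{i_1+\cdots+i_m}$ for some vector $h=(h_0,\ldots,h_d)$.
Through $h$, we identify the space $\Hank^m(\cpx^n)$ of these tensors with
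$\cpx^{d+1}$. Hankel tensors arise in exponential data fitting \cite{PLH}, and
their decompositions into powers of Vandermonde vectors were studied by
Qi \cite{Qi}.

\begin{definition}[\cite{NY,Qi}]
The \emph{Vandermonde rank} $\rank_V(\mH)$ is the least length of a decomposition
\begin{equation}\label{eq:vdm}
\mH=\sum_{i=1}^r (a_i^{n-1},a_i^{n-2}b_i,\ldots,b_i^{n-1})^{\otimes m},
\qquad a_i,b_i\in\cpx .
\end{equation}
The \emph{Vandermonde border rank} $\brank_V(\mH)$ is the least $r$ such that
$\mH$ is a limit of Hankel tensors of Vandermonde rank at most $r$.
\end{definition}

The definitions give two chains with the same ends:
\begin{equation}\label{eq:chain}
\begin{gathered}
\brank(\mH)\le\rank(\mH)\le\rank_S(\mH)\le\rank_V(\mH),\\
\brank(\mH)\le\brank_S(\mH)\le\brank_V(\mH)\le\rank_V(\mH).
\end{gathered}
\end{equation}
The main theorem of Nie and Ye \cite[Corollary~4.3 and Theorem~5.4]{NY} says
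that all six ranks of a generic $\mH$ equal $s+1$ when $m$ is even or $m=3$.
The difficulty lies in the inequality $\brank(\mH)\ge s+1$. For even $m$, an
ordinary flattening gives it. For $m=3$, they use a Koszul flattening of size
$n\binom{n}{p}\times n\binom{n}{p+1}$, where $p=\lfloor n/2\rfloor$. Its rank is
found from a Schur complement and a six-step combinatorial argument in an
appendix.

Nie and Ye conjectured the same equalities for the other odd orders. As reported
by Li \cite{Li}, a manuscript of Colbrook \cite{Col} proves this, and a
manuscript of Holden \cite{Hol} determines the cp rank and the border rank of
every Hankel tensor. Li \cite[Theorem~2.4]{Li} extends the border rank formula to
direct sums, by means of apolarity, a Frobenius algebra model of the tensor and a
matrix certificate. The generic case of order three also follows from a theorem
of Blomenhofer and Lovitz \cite{BlLo} on the border rank of tensors that satisfy
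a Kruskal-type condition. Their work is close to this article in method, since it
also looks at contractions of low rank. They describe the variety of these
contractions using the Kruskal ranks of a given decomposition, and compute its
dimension.

\subsection{Contributions}

The contribution of this article is a simpler proof. We show that the six ranks
of a generic Hankel tensor equal $s+1$ for all $m,n\ge2$
(Theorem~\ref{thm:main}). Contracting one index of a tensor with a vector $u$ and
dividing the other indices into two groups produces a matrix. The lower bound
comes from two facts about this matrix.
\begin{itemize}
\item If the border rank is at most $s$, then \emph{some} $u\ne0$ gives a matrix
of rank at most $s-(n-1)$, because $u$ can annihilate $n-1$ summands.
\item If the tensor is a generic Hankel tensor, then \emph{every} $u\ne0$ gives a
matrix of rank at least $s+1-(n-1)$, because $u$ factors as a polynomial.
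\end{itemize}

The first fact is the simplest case of the border substitution method of
Bl\"aser and Lysikov \cite[Section~4]{BL} and of Landsberg and Micha{\l}ek
\cite{LM}. The matching upper bound goes back to Prony and Sylvester \cite{Syl}.
Both are reproved here in a few lines. The step that we have not seen elsewhere
is the factorization argument for the second fact (Lemma~\ref{lem:factor}). With
it, the proof needs no Koszul flattening or commutator equation, no apolar
algebra, no Kruskal ranks and no dimension theory. It uses only linear algebra,
elementary facts on roots of polynomials, and compactness of the unit sphere. We
know \cite{Col,Hol} only through the account in \cite{Li}, so we have not been
able to compare their proofs with this one directly.

Section~\ref{sec:pre} proves the first fact and Section~\ref{sec:upper} proves
the upper bound. Section~\ref{sec:generic} proves the second fact and the main
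theorem. Section~\ref{sec:all} is a supplement on tensors that are not generic,
and Section~\ref{sec:end} ends with a question.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}

Let $P_j$ be the space of polynomials in $\cpx[t]$ of degree at most $j$. We
identify $u\in\cpx^n$ with the polynomial
$u_0+u_1t+\cdots+u_{n-1}t^{n-1}\in P_{n-1}$. The sum of the entries of an index
tuple $I$ is written $|I|$. A property holds for a \emph{generic} Hankel tensor
if it holds for all $h$ in a nonempty Zariski open subset of $\cpx^{d+1}$.

\subsection{Catalecticant matrices}

Given $\mH\in\Hank^m(\cpx^n)$, let $L:P_d\to\cpx$ be the linear functional with
$L(t^j)=h_j$. In the monomial bases, the bilinear form $(f,g)\mapsto L(fg)$ on
$P_s\times P_{d-s}$ has the matrix
\[
C(h):=(h_{i+j})_{0\le i\le s,\ 0\le j\le d-s},
\]
called the middle catalecticant matrix. It has $s+1$ rows, and $s+1$ or $s+2$
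columns.

\subsection{Contractions}

Put $k:=\lfloor (m-1)/2\rfloor$ and $l:=\lfloor m/2\rfloor$, so that $m=1+k+l$.
For $\mA\in\Ten^m(\cpx^n)$ and $u\in\cpx^n$, define the $n^k\times n^l$ matrix
$\mA[u]$ by
\[
\mA[u]_{I,J}:=\sum_{i=0}^{n-1}u_i\,\mA_{iIJ},\qquad
I\in\{0,\ldots,n-1\}^k,\quad J\in\{0,\ldots,n-1\}^l .
\]
The next lemma is the case of \cite[Theorem~4.1]{BL} that we need.

\begin{lemma}\label{lem:subst}
Let $\mA\in\Ten^m(\cpx^n)$ and $r\ge n-1$. If $\brank(\mA)\le r$, then
$\rank\mA[u]\le r-(n-1)$ for some $u\ne0$.
\end{lemma}

\begin{proof}
Suppose first that $\mA$ has the form \eqref{eq:cp}, with zero summands allowed.
The $n-1$ linear equations $u^{\mathsf T}x_{i,1}=0$, $1\le i\le n-1$, have a
solution $u\in\cpx^n$ of norm one. The first $n-1$ summands then contribute
nothing to $\mA[u]$, and each other summand contributes a matrix of rank at most
one. Hence $\rank\mA[u]\le r-(n-1)$.

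In general, $\mA$ is a limit of tensors $\mA_\nu$ of this form. Choose a unit
vector $u_\nu$ for each of them as above. Along a subsequence, $u_\nu$ tends to a
unit vector $u$, and so $\mA_\nu[u_\nu]\to\mA[u]$. The matrices of rank at most
$r-(n-1)$ form a closed set, which therefore contains $\mA[u]$.
\end{proof}

\section{Generic Vandermonde decompositions}\label{sec:upper}

The upper bound is classical. We include the usual proof by linear recurrences
to keep the article self-contained.

\begin{lemma}[Prony, Sylvester]\label{lem:upper}
For a generic $\mH\in\Hank^m(\cpx^n)$, we have $\rank C(h)=s+1$ and
$\rank_V(\mH)\le s+1$.
\end{lemma}

\begin{proof}
If $d=2s$, set $h_{2s+1}:=0$. Suppose that the submatrix
$A:=(h_{i+j})_{0\le i,j\le s}$ of $C(h)$ is invertible. Then $\rank C(h)=s+1$,
and there are unique $c_0,\ldots,c_s$ with
\begin{equation}\label{eq:rec}
h_{i+s+1}=c_0h_i+\cdots+c_sh_{i+s},\qquad 0\le i\le s .
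\end{equation}
Let $p(t):=t^{s+1}-c_st^s-\cdots-c_0$. By Cramer's rule, the discriminant of $p$
is a polynomial in $h$ divided by a power of $\det A$. Thus the set $U$ of all
$h$ for which $A$ is invertible and $p$ has distinct roots is Zariski open. It is
nonempty: if $h_0=h_{s+1}=1$ and the other entries are zero, then $A$ is a
permutation matrix and $p=t^{s+1}-1$.

Let $h\in U$, and let $t_0,\ldots,t_s$ be the roots of $p$. Solve the Vandermonde
system $h_j=\sum_{i=0}^s\lambda_it_i^j$, $0\le j\le s$, for the $\lambda_i$. Both
sides obey the recurrence \eqref{eq:rec}, so they agree for all $j\le d$. That is,
\[
\mH=\sum_{i=0}^s\lambda_i\,(1,t_i,\ldots,t_i^{n-1})^{\otimes m}.
\]
This has the form \eqref{eq:vdm}, with $a_i^d=\lambda_i$ and $b_i=a_it_i$.
\end{proof}

\section{Rank relations for generic tensors}\label{sec:generic}

\subsection{Contractions of Hankel tensors}

The Hankel structure enters the lower bound only through the following lemma.

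\begin{lemma}\label{lem:factor}
For every $\mH\in\Hank^m(\cpx^n)$ and every nonzero $u\in\cpx^n$,
\[
\rank\mH[u]\ \ge\ \rank C(h)-(n-1).
\]
\end{lemma}

\begin{proof}
The $(I,J)$ entry of $\mH[u]$ is $L(u\,t^{|I|}\,t^{|J|})$. Keeping one row for
each value of $|I|$ and one column for each value of $|J|$, we get the matrix of
the bilinear form
\begin{equation}\label{eq:form}
(f,g)\mapsto L(ufg)\qquad\text{on } P_{k(n-1)}\times P_{l(n-1)} .
\end{equation}
Since $k,l\le m/2$, the integers $\alpha:=s-k(n-1)$ and $\beta:=d-s-l(n-1)$ are
nonnegative. Their sum is $n-1\ge\deg u$. As $u$ splits into linear factors over
$\cpx$, we can write
\[
u=vw,\qquad 0\ne v\in P_\alpha,\quad 0\ne w\in P_\beta .
\]
Then $L(ufg)=L\big((vf)(wg)\big)$. Multiplication by $v$ embeds $P_{k(n-1)}$ in
$P_s$ with codimension $\alpha$, and multiplication by $w$ embeds $P_{l(n-1)}$ in
$P_{d-s}$ with codimension $\beta$. So, after a change of bases in $P_s$ and
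$P_{d-s}$, the matrix of \eqref{eq:form} is obtained from $C(h)$ by deleting
$\alpha$ rows and $\beta$ columns. This lowers the rank by at most
$\alpha+\beta=n-1$.
\end{proof}

\subsection{Equality of the ranks}

\begin{proposition}\label{prop:lower}
If $\mH\in\Hank^m(\cpx^n)$ and $\rank C(h)=s+1$, then $\brank(\mH)\ge s+1$.
\end{proposition}

\begin{proof}
Since $m\ge2$, we have $s\ge n-1$. If $\brank(\mH)\le s$, then
Lemma~\ref{lem:subst} gives $u\ne0$ with $\rank\mH[u]\le s-(n-1)$. This
contradicts Lemma~\ref{lem:factor}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $m,n\ge2$. A generic $\mH\in\Hank^m(\cpx^n)$ satisfies
\[
\brank(\mH)=\brank_S(\mH)=\brank_V(\mH)=\rank(\mH)=\rank_S(\mH)=\rank_V(\mH)
=\left\lfloor\frac{m(n-1)}{2}\right\rfloor+1 .
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:upper} and Proposition~\ref{prop:lower} give
$\rank_V(\mH)\le s+1\le\brank(\mH)$. Hence every term in \eqref{eq:chain} equals
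$s+1$.
\end{proof}

The common value is $1+m(n-1)/2$ for even $m$ and $\lfloor(3n-1)/2\rfloor$ for
$m=3$. These two cases are the main theorem of \cite{NY}, and the remaining cases
are \cite[Conjecture~6.2]{NY}.

\begin{example}
Let $m=n=3$, the case treated in \cite[Example~5.1]{NY} with a $9\times9$ Koszul
flattening. Here $C(h)$ is a $4\times4$ matrix. For $u=(v_0+v_1t)(w_0+w_1t)$, the
proof of Lemma~\ref{lem:factor} amounts to the identity
\[
\mH[u]=
\begin{bmatrix} v_0&v_1&0&0\\ 0&v_0&v_1&0\\ 0&0&v_0&v_1\end{bmatrix}
\begin{bmatrix} h_0&h_1&h_2&h_3\\ h_1&h_2&h_3&h_4\\
h_2&h_3&h_4&h_5\\ h_3&h_4&h_5&h_6\end{bmatrix}
\begin{bmatrix} w_0&0&0\\ w_1&w_0&0\\ 0&w_1&w_0\\ 0&0&w_1\end{bmatrix}.
\]
If $\det C(h)\ne0$, this product has rank at least $2$ for every $u\ne0$. Border
rank at most $3$ would force rank at most $1$ for some $u\neq0$. Therefore
$\brank(\mH)\ge4$.
\end{example}

\section{Rank relations for arbitrary tensors}\label{sec:all}

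Nie and Ye also give rank relations for a specified Hankel tensor, with extra
hypotheses when the order is odd. Proposition~\ref{prop:lower} yields them
without those hypotheses. For the upper bound we quote a classical theorem on
binary forms, which was not used above.

\begin{theorem}[Sylvester; see {\cite[Theorem~11]{CS}} and
{\cite[Proposition~9.7]{Har}}]\label{thm:syl}
If $h\in\cpx^{d+1}$ and $\rank C(h)=r$, then $h$ is a limit of sums of $r$
vectors of the form $(a^d,a^{d-1}b,\ldots,b^d)$.
\end{theorem}

The following formula is due to Nie and Ye \cite[Theorem~4.2]{NY} for even $m$,
and to Holden \cite{Hol} for all $m\ge3$; see also \cite[Corollary~2.5]{Li}.

\begin{theorem}\label{thm:all}
Every $\mH\in\Hank^m(\cpx^n)$ satisfies
\[
\brank(\mH)=\brank_S(\mH)=\brank_V(\mH)=\rank C(h).
\]
\end{theorem}

\begin{proof}
Let $r:=\rank C(h)$. Theorem~\ref{thm:syl} says that $\brank_V(\mH)\le r$. By
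\eqref{eq:chain}, it remains to show that $\brank(\mH)\ge r$. We use downward
induction on $r$, starting from the case $r=s+1$, which is
Proposition~\ref{prop:lower}.

Let $r\le s$, and write $C(h)=XY^{\mathsf T}$, where $X$ and $Y$ each have $r$
independent columns. Their column spaces are proper subspaces of $\cpx^{s+1}$ and
$\cpx^{d-s+1}$. A nonzero polynomial has finitely many roots, so we can choose
$\tau\in\cpx$ such that $x:=(1,\tau,\ldots,\tau^s)^{\mathsf T}$ lies outside the
first subspace and $y:=(1,\tau,\ldots,\tau^{d-s})^{\mathsf T}$ lies outside the
second. The Hankel tensor $\mH':=\mH+(1,\tau,\ldots,\tau^{n-1})^{\otimes m}$ has
the catalecticant matrix
\[
C(h)+xy^{\mathsf T}=
\begin{bmatrix}X&x\end{bmatrix}\begin{bmatrix}Y&y\end{bmatrix}^{\mathsf T},
\]
whose rank is $r+1$. By induction, $r+1\le\brank(\mH')\le\brank(\mH)+1$.
\end{proof}

Together with \eqref{eq:chain}, this describes exactly when the ranks coincide.

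\begin{corollary}
The six ranks of a Hankel tensor $\mH$ are equal if and only if
$\rank_V(\mH)=\rank C(h)$.
\end{corollary}

\section{Conclusions and a question}\label{sec:end}

The proof of Theorem~\ref{thm:main} has three parts.
\begin{enumerate}
\item[1)] A linear recurrence gives a Vandermonde decomposition of length $s+1$
(Lemma~\ref{lem:upper}).
\item[2)] A suitable contraction removes $n-1$ summands from a decomposition, and
the resulting rank bound survives in the limit (Lemma~\ref{lem:subst}).
\item[3)] Contraction with a nonzero vector never gives a rank more than $n-1$
below that of the catalecticant matrix (Lemma~\ref{lem:factor}).
\end{enumerate}

The third part relies on the free splitting of univariate polynomials, which is a
feature of the rational normal curve. The argument therefore leaves the following
question unanswered.

\begin{question}
Let $X\subset\mathbb{P}^{n-1}$ be a smooth curve of positive genus, embedded by a
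complete linear system of sufficiently large degree. Let $\mA$ be generic in the
span of the cubes $x^{\otimes3}$ with $[x]\in X$. Is $\brank(\mA)$ the least
number of such cubes whose sum is $\mA$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BL}
M.~Bl\"aser and V.~Lysikov,
\emph{On degeneration of tensors and algebras},
Proceedings of MFCS 2016; arXiv:1606.04253.

\bibitem{BlLo}
A.~Taveira Blomenhofer and B.~Lovitz,
\emph{Border rank=rank for Kruskal tensors and a Kruskal's theorem for skew
decompositions}, arXiv:2608.21562, 2026.

\bibitem{Col}
Colbrook, repository manuscript on the ranks of generic Hankel tensors of odd
order, 2026; as cited in \cite[Section~1.3]{Li}.

\bibitem{CS}
G.~Comas and M.~Seiguer,
\emph{On the rank of a binary form},
Found. Comput. Math. \textbf{11} (2011), 65--78.

\bibitem{Har}
J.~Harris,
\emph{Algebraic Geometry: A First Course},
Graduate Texts in Mathematics 133, Springer, 1992.

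\bibitem{Hol}
Holden, repository manuscript on the exact ranks of complex Hankel tensors, 2026;
as cited in \cite[Sections~1.3 and~2.2]{Li}.

\bibitem{Lan}
J.~M.~Landsberg,
\emph{Tensors: Geometry and Applications},
Graduate Studies in Mathematics 128, American Mathematical Society, 2012.

\bibitem{LM}
J.~M.~Landsberg and M.~Micha{\l}ek,
\emph{On the geometry of border rank decompositions for matrix multiplication and
other tensors with symmetry},
SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 2--19.

\bibitem{Li}
J.~Li,
\emph{Rank and border rank additivity of complex tensors with a Hankel summand},
arXiv:2610.24982, 2026.

\bibitem{NY}
J.~Nie and K.~Ye,
\emph{Hankel tensor decompositions and ranks},
SIAM J. Matrix Anal. Appl. \textbf{40} (2019), 486--516; arXiv:1706.03631.

\bibitem{PLH}
J.~M.~Papy, L.~De~Lathauwer and S.~Van~Huffel,
\emph{Exponential data fitting using multilinear algebra: the single-channel and
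multi-channel case},
Numer. Linear Algebra Appl. \textbf{12} (2005), 809--826.

\bibitem{Qi}
L.~Qi,
\emph{Hankel tensors: associated Hankel matrices and Vandermonde decomposition},
Commun. Math. Sci. \textbf{13} (2015), 113--125.

\bibitem{Syl}
J.~J.~Sylvester,
\emph{On a remarkable discovery in the theory of canonical forms and of
hyperdeterminants},
Philos. Mag. (4) \textbf{2} (1851), 391--410.

\end{thebibliography}

\end{document}
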